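\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\Chow}{\operatorname{\bf Chow}^{\mathrm{o}}}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
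\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Torsion orders and unirational parametrisations]{Torsion orders and degrees of unirational parametrisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion order of a unirational variety divides the degree of each of its unirational parametrisations. We show that there is no other relation between the torsion order and the greatest common divisor of these degrees: whenever $m$ divides $n$, some smooth projective variety over $\bar\Q$ has torsion order $m$, and has for degrees of parametrisations exactly the multiples of $n$. In particular, a decomposition of the diagonal does not imply $p$-retract rationality for any prime $p$. The simplest example is an explicit unirational threefold with a decomposition of the diagonal and no parametrisation of odd degree.
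\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective unirational variety over an algebraically closed field $k$ of characteristic $0$. A \emph{parametrisation} of $X$ is a dominant rational map $\P^{\dim X}\dashrightarrow X$; write $\uni(X)$ for the greatest common divisor of the degrees of all parametrisations. The usual lower bound for this number is the \emph{torsion order} $\Tor(X)$, the smallest multiple of the diagonal of $X$ which admits a decomposition \cite{CL,kahn}. This bound is how Chatzistamatiou-Levine and Schreieder show that parametrisations of very general hypersurfaces must have large degree \cite{CL,sch}. Read backwards, it says that two parametrisations of coprime degrees give a decomposition of the diagonal; see \cite{hassett,voisin17,YYZ} for the case of cubics.

Between the two numbers lies the \emph{index of $R$-triviality} of Fiammengo and L\"uders \cite[Def. 2.10]{FL}:
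\[\Tor(X)\ \mid\ I_R(X)\ \mid\ \uni(X).\]
It is the greatest common divisor of the degrees of those finite extensions of $k(X)$ over which the generic point becomes $R$-equivalent to a constant point.

How much does $\Tor(X)$ know about $\uni(X)$? By analogy with the period and the index of a Brauer class, one might expect them to have the same prime factors. Fiammengo and L\"uders recently showed that this fails at the prime $2$: they found a unirational fourfold with $\Tor(X)=1$ whose parametrisations all have even degree \cite[Th. 1.3 and the lines following it]{FL}. Their obstruction is a tensor differential form in characteristic $2$. To our knowledge, the literature contains no such example at an odd prime, nor in dimension $3$.

Here we determine all the possible values of the pair $(\Tor,\uni)$, and of the pair $(\Tor,I_R)$: divisibility is the only constraint. More precisely:

\begin{itemize}
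\item For any $n\ge 2$ and any divisor $m$ of $n$, there is a variety $X$ of dimension $n+1$, defined over a number field, with $\Tor(X)=m$ and $I_R(X)=\uni(X)=n$. The degrees of its parametrisations are exactly the multiples of $n$ (Theorem \ref{main}).
\item For $(m,n)=(1,2)$, one may take a smooth projective model of the threefold
\[y^2-az^2=f(a,x-5)f(a,x-10)f(a,x-15)f(a,x-20),\]
where $f(a,x)=(a^2-5a+4)(x^3-3x)-2(a^2-3a+4)$ (Proposition \ref{threefold}). The dimension cannot be lowered, since unirational surfaces are rational.
\item If $m=1$ and $n=p_1\cdots p_r$ with the $p_j$ prime, there are examples of dimension $\sum(p_j+1)$ (Theorem \ref{products}). Thus $\uni(X)$ can grow exponentially with $\dim X$ among varieties which have a decomposition of the diagonal.
\item For any finite set of primes, some unirational variety with a decomposition of the diagonal fails to be $p$-retract rational, in the sense of Merkurjev \cite{merk}, exactly at the primes of this set (Corollary \ref{pretract}).
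\end{itemize}

Section \ref{s1} collects what we need on birational motives and $R$-equivalence. In Section \ref{s2} we construct the varieties and state the main theorem. They are Severi-Brauer fibrations over the plane, ramified along four translates of a curve $Z$ of positive genus; this curve is a cover of the line whose monodromy is a Frobenius group.

In Section \ref{s3} we compute the torsion order. Suppose for instance that $m=1$. After base change to $Z$, our variety becomes birational to the base change of a stably rational variety. The Frobenius property implies that the resulting correspondence is invertible at the primes dividing $n$, up to motives of curves, and these have no torsion summand.

In Section \ref{s4} we bound $I_R$ from below by reducing modulo a prime at which the four translates coincide. The special fibre acquires a component fibred over $Z$. Zero-cycles can move along $Z$, but rational curves cannot. So a Brauer class which is unramified merely on the generic fibre over $Z$ is enough to obstruct $R$-equivalence. Section \ref{s5} contains the threefold, the products and some consequences.

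Several ingredients come from earlier work. We compute in the category of birational motives of Kahn and Sujatha \cite{KS}. Using relations between the quotients by subgroups of a finite group to control $0$-cycles goes back to Inose and Mizukami \cite{IM}, and appears in another form in \cite{FL}. For $n=2$, the Frobenius condition is the discriminant condition of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSS}, and the class of \S\ref{s3.2} is of Artin-Mumford type \cite{AM}. Section \ref{s4} is a version for $R$-equivalence of the specialisation method of Voisin and Colliot-Th\'el\`ene--Pirutka \cite{voisin15,CTP}; see \cite{CT19,HS,FL} for other versions. A degeneration in which branch curves collide along a curve of positive genus is used by Gong, Liang and Xu \cite{GLX}, together with the motivic volume, to separate retract rationality from stable rationality.

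\section{Review of birational motives and $R$-equivalence}\label{s1}

Throughout, $k$ is algebraically closed of characteristic $0$. Varieties are integral, and a \emph{function field} is a finitely generated extension of $k$. We fix primitive roots of unity $\zeta_n\in\bar\Q\subseteq k$ with $\zeta_{nd}^d=\zeta_n$.

\subsection{Cyclic algebras}\label{s1.1}
We refer to \cite{GS} for the following facts, and for residues and corestrictions of Brauer classes. Let $K$ be a field in which $n$ is invertible, with a chosen primitive $n$-th root of unity. For $b,c\in K^*$, we write $(b,c)_n$ both for the cyclic algebra of degree $n$ and for its class in $\Br(K)$. This class is bimultiplicative and antisymmetric, and $d\cdot(b,c)_n=(b,c)_{n/d}$ if $d\mid n$. It vanishes if and only if $c$ is a norm from $K_b=K[z]/(z^n-b)$.

If $A$ is a central simple $K$-algebra, $K(A)$ denotes the function field of its Severi-Brauer variety. This is a regular extension of $K$, purely transcendental if $A$ is split. Up to stable isomorphism, it only depends on the class of $A$. By Amitsur's theorem \cite[Th. 5.4.1]{GS}, this class generates the kernel of $\Br(K)\to\Br(K(A))$.

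\begin{lemma}\label{norm} The field $K((b,c)_n)$ is stably isomorphic over $K$ to the function field of the hypersurface $N_{K_b/K}(y)=c$.
\end{lemma}

\begin{proof} The hypersurface and the Severi-Brauer variety have points over the same extensions of $K$. Each of them is rational as soon as it has a point: for the hypersurface, this follows from Hilbert's Theorem 90. Hence their product is stably birational to both.
\end{proof}

\subsection{Motives of function fields}\label{s1.2}
Let $\Chow$ be the category of birational Chow motives over $k$, with integral coefficients \cite[\S 2.3]{KS}. It is a pseudo-abelian tensor category. A smooth projective variety $X$ has a motive $h(X)$, with $h(\Spec k)=\un$, $h(X\times Y)=h(X)\otimes h(Y)$ and
\[\Hom(h(X),h(Y))=CH_0(Y_{k(X)}).\]
The identity of $h(X)$ is the class of the generic point $\eta_X$. The motive $h(X)$ only depends on $K=k(X)$, and we also write it $h(K)$.

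An extension $L/K$ of function fields gives a morphism $\iota_{L/K}:h(L)\to h(K)$, which is invertible if $L/K$ is purely transcendental. Precomposition with $\iota_{L/K}$ is the extension of scalars $CH_0(Y_K)\to CH_0(Y_L)$ (loc. cit.). If $L=k(Y)$ is finite over $K$, the closed point $\Spec L$ of $Y_K$ defines a morphism $\tau_{L/K}:h(K)\to h(L)$, and
\begin{equation}\label{degree}
\iota_{L/K}\circ\tau_{L/K}=[L:K]\cdot 1_{h(K)}.
\end{equation}

\begin{lemma}\label{mackey} Let $L/K$ be finite. Write $L\otimes_KL=L\times\prod_jL_j$, where the $L_j$ are fields and the first projection is the multiplication. Then $\tau_{L/K}\circ\iota_{L/K}-1_{h(L)}$ factors through $\bigoplus_jh(L_j)$.
\end{lemma}

\begin{proof} The morphism $\tau_{L/K}\circ\iota_{L/K}$ is the class of the $0$-cycle $\Spec(L\otimes_KL)$ on $Y_L$. The first factor contributes $\eta_Y$. The closed point $\Spec L_j$ represents $\iota_{L_j/L}\circ\tau_{L_j/L}$, where $\tau$ and $\iota$ are taken with respect to the two embeddings of $L$ in $L_j$.
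\end{proof}

A point $x_0\in X(k)$ gives a decomposition $h(X)=\un\oplus\tilde h(X)$, where $\tilde h(X)$ is the kernel of $h(X)\to\un$. We have $\Hom(\tilde h(X),\un)=0$. If $X$ is unirational, $\Tor(X)$ is the order of $\eta_X-x_0$ in $CH_0(X_{k(X)})$, that is, the order of the identity of $\tilde h(X)$. Thus $X$ has a decomposition of the diagonal if and only if $h(X)=\un$. From \eqref{degree} we get:

\begin{lemma}\label{tordiv} If $L/k(X)$ is finite and $h(L)=\un$, then $[L:k(X)]$ kills $\tilde h(X)$.\qed
\end{lemma}

Finally, $\Tor(X)$ kills $\Br(X)$, because unramified cohomology is an additive functor on $\Chow$ \cite[\S 6.1]{KS} and $\Br(k)=0$.

\subsection{Negligible morphisms}
Let us call a morphism of $\Chow$ \emph{negligible} if it factors through a finite direct sum of motives of curves. Such morphisms form an ideal, which contains those factoring through $\un=h(\P^1)$. The next lemma is known in the language of $0$-cycles, compare \cite{CT17}.

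\begin{lemma}\label{curves} If $1_{h(X)}$ is negligible and $\tilde h(X)$ is killed by a positive integer, then $h(X)=\un$.
\end{lemma}

\begin{proof} By assumption, $\tilde h(X)$ is the image of an idempotent $e$ of finite additive order in $\End(\bigoplus h(C_i))$, where the $C_i$ are smooth projective curves. An entry of $e$ is a torsion element of $CH_0((C_j)_{k(C_i)})$, hence a torsion point of the Jacobian of $C_j$. Such a point is defined over $k$. So each entry is a composition
\[h(C_i)\xrightarrow{\deg}\un\xrightarrow{\ z\ }h(C_j)\]
with $z$ of degree $0$. The product of two such morphisms is $0$, and therefore $e=e^2=0$.
\end{proof}

\subsection{$R$-equivalence}\label{s1.4}
Let $Y$ be a proper scheme over a field $L$. Two points of $Y(L)$ are \emph{$R$-equivalent} if they are joined by a chain of $L$-morphisms $\P^1_L\to Y$, each of which takes at $\infty$ the value that the next one takes at $0$. We shall use two results.

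\begin{itemize}
\item In characteristic $0$, a birational morphism of smooth projective $L$-varieties induces a bijection on $R$-equivalence classes \cite[Prop. 10]{CTS}.
\item Let $O$ be an excellent discrete valuation ring with fraction field $L$ and residue field $\kappa$, and let $\sY$ be a projective $O$-scheme. Then the reduction map $\sY(L)\to\sY(\kappa)$ respects $R$-equivalence \cite[Th. 6.1]{CT19}; see also \cite{kollar}.
\end{itemize}

Our discrete valuation rings will have fraction fields of characteristic $0$, so they are excellent. For the same reason, if $v$ is a discrete valuation of such a field $K$ and $L/K$ is finite, we have
\begin{equation}\label{ef}
[L:K]=\sum_{w\mid v}e(w/v)\,[\kappa(w):\kappa(v)].
\end{equation}

\begin{defn} Let $X$ be a smooth projective $k$-variety. An extension $L/k(X)$ \emph{contracts} $X$ if $\eta_X$ is $R$-equivalent in $X(L)$ to a point of $X(k)$. Following \cite{FL}, we write $I_R(X)$ for the greatest common divisor of the degrees of the finite extensions which contract $X$.
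\end{defn}

By the first result above, these notions only depend on $k(X)$.

\begin{lemma}\label{IR} a) Let $L/k(X)$ be an extension. Suppose that $\eta_X\in X(L)$ is the image of a point of $\P^N(L)$ under a rational map $\P^N_k\dashrightarrow X$ defined at this point. Then $L$ contracts $X$. In particular, $I_R(X)$ divides $\uni(X)$ if $X$ is unirational.\\
b) If $X$ and $Y$ are smooth projective and unirational, then $I_R(X)$ divides $I_R(X\times Y)$.
\end{lemma}

\begin{proof} a) Join the given point by a line to a $k$-point where the map is defined. The restriction of the map to this line extends to a morphism $\P^1_L\to X_L$.

b) For an extension $K/k(X)$, let $I(K)\subseteq\Z$ be the ideal generated by the degrees of the finite extensions of $K$ which contract $X$. If $v$ is a discrete valuation of $K$ trivial on $k(X)$, then $I(K)\subseteq I(\kappa(v))$ by specialisation and \eqref{ef}. A regular system of parameters at a $k$-point of $Y$ gives a sequence of such valuations leading from $k(X\times Y)$ to $k(X)$. It remains to note that an extension which contracts $X\times Y$ contracts $X$.
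\end{proof}

\section{Severi-Brauer fibrations attached to a Frobenius cover}\label{s2}

We fix an integer $n\ge2$ and a positive divisor $m$ of $n$.

\subsection{The cover}\label{s2.1}
Choose a prime $q\equiv1\pmod n$ and an integer $e$ of multiplicative order $n$ modulo $q$. Let $s$ be an indeterminate, $a=s^n$, and
\[g=\prod_{i=0}^{n-1}\left(\frac{s-\zeta_n^i}{s-2\zeta_n^i}\right)^{e^i},\qquad M=k(s)(g^{1/q}).\]
Let $C$ be the smooth projective curve with function field $M$.

\begin{lemma}\label{frob} a) The extension $M/k(a)$ is Galois with group $N\rtimes H$, where $N=\Gal(M/k(s))$ has order $q$, and $H$ is cyclic of order $n$ and acts freely on $N-\{1\}$.\\
b) The field $E=M^H$ has degree $q$ over $k(a)$, and has positive genus.\\
c) Let $d\mid n$, $a'=s^d$ and $E'=E(a')$. Then $E'=E\otimes_{k(a)}k(a')$, $M=E'(s)$, and
\[E'\otimes_{k(a')}E'\simeq E'\times M^{(q-1)/d}\]
as algebras over the left factor $E'$, the first projection being the multiplication.
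\end{lemma}

\begin{proof} a) The automorphism $\sigma:s\mapsto\zeta_ns$ sends $g$ to $g^e$, up to a $q$-th power. Hence it extends to $M$, and then $\sigma^{-1}\nu\sigma=\nu^e$ for $\nu\in N$. The extension of groups splits because $q$ is prime to $n$.

b) The cover $C\to\P^1_s$ is totally ramified at $2n$ points and unramified elsewhere, so $C$ has genus $(n-1)(q-1)$. The trivial character of $N$ does not occur in $H^0(C,\Omega^1)$, and $H$ permutes the other characters freely. Hence $H^0(C,\Omega^1)^H$ has dimension $(n-1)(q-1)/n>0$.

c) The first equality holds because the degrees are coprime, and the second because $N\cap H=\{1\}$. If $H'\subseteq H$ is the subgroup of order $d$, then $k(a')=M^{NH'}$ and $E'=M^{H'}$. The $H'$-set $NH'/H'\simeq N$ consists of one fixed point and $(q-1)/d$ free orbits, whence the last assertion.
\end{proof}

\subsection{The varieties}\label{s2.2}
The cover is defined over $\bar\Q$. Choose a primitive element $\theta$ of $E/k(a)$ defined over $\bar\Q$, and an irreducible polynomial $f\in\bar\Q[a,x]$ with $f(a,\theta)=0$. Let $k_0$ be a number field containing $\zeta_n$ and the coefficients of $f$. Choose a prime $\fp$ of $k_0$, of residue characteristic $\ell$, such that:

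\begin{itemize}
\item[(P1)] $\ell$ does not divide $6nq$;
\item[(P2)] $f$ is $\fp$-integral, and its reduction $\bar f$ is absolutely irreducible, has degree $q$ in $x$, and defines a plane curve $Z$ of positive geometric genus.
\end{itemize}

All but finitely many primes are suitable. For the condition on the genus, use Lemma \ref{frob} b) and spread out a smooth projective model of the curve $f=0$, together with a dense open subset common to the two curves.

Set
\[P_1(u)=\frac{u-1}{u-2},\qquad P_2(u)=\frac{u-3}{u-4},\qquad P=P_1P_2.\]
In $K=k(a,x)$, set $\psi_i=(a-2)(x-i)^m-a(a-1)$ for $1\le i\le4$, and
\[Q=\frac{f(a,x-\ell)f(a,x-3\ell)}{f(a,x-2\ell)f(a,x-4\ell)},\qquad G=\frac{\psi_1\psi_3}{\psi_2\psi_4}.\]
Observe that
\begin{equation}\label{Qnorm}
Q=N_{E(x)/K}\,P\Big(\frac{x-\theta}{\ell}\Big).
\end{equation}

\begin{defn} Let $\alpha$ be the cyclic algebra $(a,QG^{n/m})_n$ over $K$, whose class is $(a,Q)_n+(a,G)_m$. We set $F=K(\alpha)$, and we denote by $X_{m,n}$ a smooth projective model of $F/k$.
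\end{defn}

This variety has dimension $n+1$ and may be chosen to be defined over $k_0$. It depends on the above choices, which we omit from the notation.

\subsection{The main theorem}

\begin{thm}\label{main} The variety $X=X_{m,n}$ is unirational, and:\\
a) $\Tor(X)=m$;\\
b) $I_R(X)=n$;\\
c) for any $r\ge0$, the degrees of the parametrisations of $X\times\P^r$ are exactly the positive multiples of $n$.
\end{thm}

\begin{proof} Since $\alpha$ splits over $K(s)=k(s,x)$, the field $F(s)$ is purely transcendental over $k$. It has degree $n$ over $F$. Thus $X$ has a parametrisation of degree $n$, and $I_R(X)\mid n$.

We prove a) in Propositions \ref{upper} and \ref{lower}, and the divisibility $n\mid I_R(X)$ in Corollary \ref{ndiv}. By Lemma \ref{IR}, the degree of any parametrisation of $X\times\P^r$ is then a multiple of $n$. All multiples occur, since projective space has rational self-maps of every positive degree.
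\end{proof}

\begin{cor} For positive integers $m$ and $n$, there exists a smooth projective unirational $k$-variety $X$ with $\Tor(X)=m$ and $\uni(X)=n$ if and only if $m\mid n$. The same holds with $I_R$ in place of $\uni$.
\end{cor}

\begin{proof} If a finite extension $L$ contracts $X$, then $\eta_X-x_0$ vanishes in $CH_0(X_L)$ for some $x_0\in X(k)$, so that $\Tor(X)$ divides $[L:k(X)]$. With Lemma \ref{IR} a), this gives necessity. For sufficiency, take $\P^1$ if $n=1$ and $X_{m,n}$ otherwise.
\end{proof}

\section{The torsion order}\label{s3}

\subsection{A cover of degree $m$ with trivial motive}
In this subsection, $d=n/m$ and $a'=s^d$, so that $a'^m=a$.

\begin{prop}\label{upper} We have $h(F(a'))=\un$. Hence $\Tor(X_{m,n})$ divides $m$.
\end{prop}

\begin{proof} The second assertion follows from the first by Lemma \ref{tordiv}. Let $u$ be an indeterminate, and consider the algebras
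\[A=(a',Q)_d\ \text{ over }k(a',x),\qquad B=(a',P(u))_d\ \text{ over }k(a',u).\]
Let $\Phi=k(a',x)(A)$ and $\Psi=k(a',u)(B)$; these are regular extensions of $k(a')$. Over $k(a',x)$, the class of $\alpha$ becomes $(a'^m,Q)_n=(a',Q)_d$. So $F(a')$ is stably isomorphic to $\Phi$, and we have to show that $h(\Phi)=\un$. We proceed in four steps. Tensor products are taken over $k(a')$, and $E'$ is as in Lemma \ref{frob} c).

1) \emph{We have $h(\Psi)=\un$.} Indeed, $B=(P(u),a'^{-1})_d$. By Lemma \ref{norm}, $\Psi$ is stably isomorphic to the function field of the hypersurface
\[N_{k(u)(P^{1/d})/k(u)}(y)=a'^{-1}\]
over $k(a',u)$. The equation expresses $a'$ in terms of $u$ and the $d$ coordinates of $y$, so this function field is purely transcendental over $k$.

2) \emph{The fields $\Phi\otimes E'$ and $\Psi\otimes E'$ are $k$-isomorphic.} Identify $E'(u)$ with $E'(x)$ by $u=(x-\theta)/\ell$. By \eqref{Qnorm}, the image of $Q$ in $E'(x)$ is the norm of $1\otimes P(u)$ for the $E'(x)$-algebra
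\[E'(x)\otimes_{k(a',x)}E'(x)\simeq E'(x)\times M(x)^{(q-1)/d}.\]
Hence $Q/P(u)$ is a norm from $M(x)=E'(x)(a'^{1/d})$. Therefore $A$ and $B$ have the same class over $E'(x)$. Having the same degree, they become isomorphic, which proves the claim. We write $\Omega$ for this common field.

3) \emph{The identity of $h(\Omega)$ is negligible.} By Lemma \ref{frob} c),
\[\Omega\otimes_\Psi\Omega\simeq\Omega\times(\Psi\otimes M)^{(q-1)/d}.\]
Since $B$ splits over $M(u)$, the field $\Psi\otimes M$ is purely transcendental over $M$, and its motive is $h(C)$. By Lemma \ref{mackey}, $\tau_{\Omega/\Psi}\circ\iota_{\Omega/\Psi}-1_{h(\Omega)}$ is negligible. By 1), so is $\tau_{\Omega/\Psi}\circ\iota_{\Omega/\Psi}$.

4) \emph{Conclusion.} As $[\Omega:\Phi]=q$, it follows from 3) and \eqref{degree} that $q\cdot1_{h(\Phi)}$ is negligible. On the other hand, $\Phi(s)$ has degree $d$ over $\Phi$ and is purely transcendental over $k$. Hence $d\cdot1_{h(\Phi)}$ is negligible, and $d$ kills $\tilde h(\Phi)$. Since $q$ is prime to $d$, Lemma \ref{curves} applies.
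\end{proof}

\subsection{An unramified class of order $m$}\label{s3.2}

\begin{prop}\label{lower} The image in $\Br(F)$ of $\delta=(a,\psi_1/\psi_2)_m$ is unramified and has order $m$. Hence $m$ divides $\Tor(X_{m,n})$.
\end{prop}

\begin{proof} Let $b=a(a-1)/(a-2)$ and $D=k(a)(z)$, where $z^m=b$. The extension $D/k(a)$ has degree $m$ and is totally ramified at $0$ and $\infty$. Hence $a$ is an $m$-th power in the completion of $D$ at each of its places. By Kummer theory, however, $a$ has order $m$ in $D^*/D^{*m}$. Let $\chi\in H^1(D,\Q/\Z)$ be the corresponding character.

The polynomials $\psi_i=(a-2)((x-i)^m-b)$ are irreducible in $k(a)[x]$. They define four distinct valuations $v_i$ of $K$, with residue field $D$. The function $Q$ is a unit at each $v_i$, since its factors are irreducible of degree $q>m$ in $x$. Up to a common sign, the residues at $v_1,\dots,v_4$ are therefore
\[(\chi,-\chi,\chi,-\chi)\ \text{ for }\alpha,\qquad(\chi,-\chi,0,0)\ \text{ for }\delta.\]
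If $j\delta$ vanishes over $F$, then $j\delta=i\alpha$ for some $i$ by Amitsur's theorem. The residue at $v_3$ gives $m\mid i$, and then the residue at $v_1$ gives $m\mid j$. So $\delta_F$ has order $m$.

Next, let $v$ be a discrete valuation of $K$, trivial on $k$ and different from $v_1,v_2$. We claim that $\delta$ is unramified at $v$. If $v$ is trivial on $k(a)$, both $a$ and $\psi_1/\psi_2$ are units at $v$. Otherwise, we use the projection formula
\[\delta=\cores_{D(x)/K}\,(a,P_1(x-z))_m.\]
Any extension $v'$ of $v$ to $D(x)$ is nontrivial on $D$, so $a$ is an $m$-th power in the completion of $D(x)$ at $v'$. Hence $\delta$ vanishes over the completion of $K$ at $v$, which proves the claim.

At $v_1$ and $v_2$, the class $\delta-\alpha$ is unramified, and it has the same image as $\delta$ in $\Br(F)$. Since a discrete valuation of $F/k$ restricts to a trivial or a discrete valuation of $K$, the class $\delta_F$ is unramified. By purity it belongs to $\Br(X_{m,n})$, and this group is killed by $\Tor(X_{m,n})$.
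\end{proof}

\section{Reduction modulo $\fp$}\label{s4}

\subsection{A model}\label{s4.1}
Let $O_0\subset k_0$ be the valuation ring of $\fp$, with residue field $\kappa_0$. Write $f_x=\partial f/\partial x$, and consider in $\A^3_{O_0}$, with coordinates $(a,x,U)$, the hypersurface
\begin{equation}\label{blowup}
f=\ell f_xU.
\end{equation}
It is flat over $O_0$. Its generic fibre is geometrically integral with function field $k_0(a,x)$, and its special fibre is $Z\times\A^1$. By Taylor's formula, there are polynomials $h_i\in O_0[a,x]$ such that, on this hypersurface,
\[f(a,x-i\ell)=\ell\phi_i,\qquad\phi_i=(U-i)f_x+\ell h_i\qquad(1\le i\le4).\]
In particular, $Q=\phi_1\phi_3/\phi_2\phi_4$.

Let $\sV$ be the affine open subset of \eqref{blowup} where $a$, the $\phi_i$ and the $\psi_i$ are invertible. The reductions of $a$, $f_x$ and $\psi_i$ are nonzero polynomials of degree $<q$ in $x$, so none of them vanishes identically on $Z$. Hence the special fibre of $\sV$ is nonempty: it is the subset of $Z\times\A^1$ where these polynomials do not vanish and $U\notin\{1,2,3,4\}$.

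The algebra $(a,QG^{n/m})_n$ is an Azumaya algebra on $\sV$. Let $\sS\to\sV$ be its Severi-Brauer scheme. It is flat over $O_0$ with geometrically integral fibres, and $k(\sS_k)=F$. Choose a closed embedding $\sS\subset\P^N\times\sV$, and let $\sY$ be the closure of $\sS$ in $\P^N\times(\P^1)^3$ over $O_0$. This is a projective $O_0$-scheme, provided with three morphisms $a,x,U$ to $\P^1$. We only need the following two properties of its special fibre.

\begin{itemize}
\item[(Y1)] At a point where $a,x,U$ are finite, we have $\bar f(a,x)=0$.
\item[(Y2)] A point whose image by $(a,x,U)$ lies in $\sV$ belongs to $\sS$.
\end{itemize}

Let $W$ be the special fibre of $\sS$, and let $\rho$ be the reduction of $G^{n/m}$, which is a function of $(a,x)$ alone. The reduction of $Q$ is $P(U)$. So, on the special fibre of $\sV$, the class of our algebra is
\[\bar\alpha=\beta+\beta^*,\qquad\text{where }\beta=(a,P_1(U))_n,\quad\beta^*=(a,\rho P_2(U))_n,\]
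and $\beta+\beta^*=0$ on $W$.

\begin{lemma}\label{order} For any extension $\kappa_1/\kappa_0$, the class $\beta$ has order $n$ in $\Br(\kappa_1(W))$.
\end{lemma}

\begin{proof} The extension $\kappa_1(Z)/\kappa_1(a)$ has degree $q$, which is prime to $n$. Taking norms, we see that $a$ has order $n$ in $\kappa_1(Z)^*/\kappa_1(Z)^{*n}$. If $j\beta$ vanishes over $\kappa_1(W)$, then $j\beta=i\bar\alpha$ in $\Br(\kappa_1(Z)(U))$ for some $i$. The elements $1,2,3,4$ of $\kappa_0$ are distinct by (P1). The residue at $U=3$ gives $n\mid i$, and then the residue at $U=1$ gives $n\mid j$.
\end{proof}

\subsection{Rational curves on the special fibre}

\begin{prop}\label{chain} Let $\kappa_0\subseteq\kappa_1\subseteq\kappa$ be fields, and let $y\in W(\kappa)$ be such that $a(y)$ is transcendental over $\kappa_1$. If $y$ is $R$-equivalent in $\sY(\kappa)$ to a point of $\sY(\kappa_1)$, then $\beta(y)=0$ in $\Br(\kappa)$.
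\end{prop}

\begin{proof} Set $z=(a(y),x(y))\in Z(\kappa)$ and $\gamma=\beta(y)$. Evaluating $a$ and $\rho$ at $z$, we get classes
\[\beta_z\in\Br(\P^1_\kappa-\{1,2\}),\qquad\beta_z^*\in\Br(\P^1_\kappa-\{3,4\})\]
on the line with coordinate $U$. As $P_1(\infty)=1$, we have $\beta_z(\infty)=0$.

Suppose that $\gamma\ne0$. Let $\Sigma\subset\sY(\kappa)$ be the set of points $y'$ such that:
\begin{itemize}
\item $(a(y'),x(y'))=z$, and $u'=U(y')$ is finite;
\item $\beta_z(u')=\gamma$ if $u'\notin\{1,2\}$;
\item $\beta^*_z(u')=-\gamma$ if $u'\notin\{3,4\}$.
\end{itemize}
The set $\Sigma$ contains $y$, and it contains no point of $\sY(\kappa_1)$. To get a contradiction, it is enough to show that any $\kappa$-morphism $c:\P^1_\kappa\to\sY_\kappa$ with $c(0)\in\Sigma$ has $c(\infty)\in\Sigma$.

The functions $a,x,U$ are finite at $c(0)$, hence at the generic point of $c$. By (Y1), $(a,x)\circ c$ is a rational map from $\P^1_\kappa$ to $Z_\kappa$. Since $Z$ has positive geometric genus, this map is constant, with value $z$. If $\mu=U\circ c$ is constant as well, then $c(\infty)\in\Sigma$.

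Assume that $\mu$ is not constant. The generic point of $c$ then lies above $\sV$, hence in $W$ by (Y2). Therefore
\[\mu^*\beta_z=-\mu^*\beta^*_z\quad\text{in }\Br(\kappa(\P^1)).\]
The left hand side is unramified outside $\mu^{-1}\{1,2\}$, and the right hand side is unramified outside $\mu^{-1}\{3,4\}$. These two sets are disjoint, so the class is everywhere unramified. As it is killed by $n$, which is invertible in $\kappa$, it comes from an element $\gamma'$ of $\Br(\kappa)$. At least one of the two sides is defined at $0$, and evaluating it gives $\gamma'=\gamma$.

Now evaluate at $\infty$. We find that $\beta_z(\mu(\infty))=\gamma$ if $\mu(\infty)\notin\{1,2\}$, and that $\beta_z^*(\mu(\infty))=-\gamma$ if $\mu(\infty)\notin\{3,4\}$. Finally, $\mu(\infty)$ is finite because $\gamma\neq0=\beta_z(\infty)$. Thus $c(\infty)\in\Sigma$.
\end{proof}

\subsection{Degrees of contracting extensions}
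With a view to \S\ref{s5.2}, we treat products at the same time. Let $X_1,\dots,X_r$ be varieties obtained as in \S\ref{s2.2}, possibly from different $m$, $n$, $q$ and $f$, but with the same $k_0$ and $\fp$. Let $\sS_j$, $\sY_j$, $W_j$ and $\beta_j$ be the corresponding objects.

\begin{prop}\label{index} Let $X=X_1\times\dots\times X_r$, and let $L/k(X)$ be a finite extension which contracts $X$. Then, for some extension $\kappa_1/\kappa_0$, the index of $\beta_1+\dots+\beta_r$ over $\kappa_1(W_1\times\dots\times W_r)$ divides $[L:k(X)]$.
\end{prop}

\begin{proof} Write $\sS=\prod\sS_j$ and $\sY=\prod\sY_j$, the products being taken over $O_0$. By birational invariance, we may replace $X$ by a desingularisation of $\sY_k$. So the generic point $\eta$ is $R$-equivalent in $\sY(L)$ to a point $y_0\in\sY(k)$.

These data involve finitely many elements of $k$. Hence there are a subfield $k_1\subset k$, finitely generated over $k_0$, and an extension $L_1$ of $F_1=k_1(\sS_{k_1})$ of degree $[L:k(X)]$, such that $y_0\in\sY(k_1)$ and $\eta$ is $R$-equivalent to $y_0$ in $\sY(L_1)$.

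Extend the $\fp$-adic valuation to a discrete valuation of $k_1$, first to a purely transcendental subextension by the Gauss norm, and then to the remaining finite extension. Let $O_1$ be its ring and $\kappa_1$ its residue field. The scheme $\sS_{O_1}$ is flat over $O_1$ with integral fibres. Its local ring at the generic point of the special fibre is therefore the ring of a discrete valuation $v$ of $F_1$, and
\[\kappa(v)=\kappa_1(W_1\times\dots\times W_r).\]

Let $w$ be an extension of $v$ to $L_1$. The point $\eta$ reduces to the generic point of $(\prod W_j)_{\kappa_1}$, viewed over $\kappa(w)$, while $y_0$ reduces to a point of $\sY(\kappa_1)$. By \S\ref{s1.4}, these two points are $R$-equivalent in $\sY(\kappa(w))$. Projecting to $\sY_j$ and applying Proposition \ref{chain}, we see that $\kappa(w)$ splits each $\beta_j$. So the index of $\sum\beta_j$ over $\kappa(v)$ divides $[\kappa(w):\kappa(v)]$. This holds for all $w$, and we conclude by \eqref{ef}.
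\end{proof}

Since the order of a Brauer class divides its index, the case $r=1$ and Lemma \ref{order} give the following, which completes the proof of Theorem \ref{main}.

\begin{cor}\label{ndiv} The integer $n$ divides $I_R(X_{m,n})$.\qed
\end{cor}

\section{Examples and complements}\label{s5}

\subsection{A threefold}

\begin{prop}\label{threefold} Let $f=(a^2-5a+4)(x^3-3x)-2(a^2-3a+4)$, and let $X$ be a smooth projective model of the hypersurface
\[y^2-az^2=\prod_{i=1}^4f(a,x-5i)\]
in $\A^4_k$. Then $X$ has a decomposition of the diagonal, and the degrees of its parametrisations are exactly the positive even integers.
\end{prop}

\begin{proof} Take $m=1$, $n=2$, $q=3$ and $e=-1$ in \S\ref{s2.1}. Then
\[g=\frac{a-2+s}{a-2-s}.\]
If $t^3=g$, we may take for $H$ the group generated by $(s,t)\mapsto(-s,t^{-1})$. The element $\theta=t+t^{-1}$ of $E$ satisfies
\[\theta^3-3\theta=g+g^{-1}=\frac{2(a^2-3a+4)}{a^2-5a+4},\]
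that is, $f(a,\theta)=0$.

Let us check (P2) for $k_0=\Q$ and $\ell=5$; this will also show that $f$ is absolutely irreducible, hence that $\theta$ is primitive. With $T=x^3-3x$, we have
\[f=(T-2)a^2-(5T-6)a+4(T-2).\]
The coefficients of this polynomial in $a$ are coprime modulo $5$, and its discriminant is
\[(T+2)(9T-14)\equiv-(x-1)^2(x+2)(x^3-3x-1)\pmod5.\]
The quartic $(x+2)(x^3-3x-1)$ is separable modulo $5$. Hence $\bar f$ is absolutely irreducible of geometric genus $1$, and it has degree $3$ in $x$.

Finally, $QG^2$ equals $\prod f(a,x-5i)$ up to a square. So $X$ is birational to $X_{1,2}$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Products}\label{s5.2}
For composite $n$ and $m=1$, products give examples whose dimension may be much smaller than $n+1$.

\begin{thm}\label{products} Let $n=p_1\cdots p_r$, where the $p_j$ are primes, not necessarily distinct. Construct varieties $X_{1,p_j}$ with the same $k_0$ and $\fp$, and let $X$ be their product, of dimension $\sum(p_j+1)$. Then $\Tor(X)=1$, $I_R(X)=n$, and the degrees of the parametrisations of $X$ are exactly the positive multiples of $n$.
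\end{thm}

We shall need the following lemma, in the notation of \S\ref{s4.1}.

\begin{lemma}\label{residue} Suppose that $m=1$ and that $n=p$ is prime. Let $\kappa$ be an algebraically closed extension of $\kappa_0$. There is a field $\Lambda$, stably isomorphic to $\kappa(W)$ over $\kappa(Z)(U)$, and a discrete valuation of $\Lambda/\kappa$ at which the residue of $\beta$ has order $p$.
\end{lemma}

\begin{proof} Here $\rho$ is a $p$-th power, so $\bar\alpha=(P(U),a^{-1})_p$. Let $\lambda=\kappa(U)(P^{1/p})$ and $\Lambda_0=\kappa(U)(y_1,\dots,y_p)$, and embed $\kappa(U,a)$ in $\Lambda_0$ by $a^{-1}=N_{\lambda/\kappa(U)}(y)$. By Lemma \ref{norm}, the field $\Lambda=\Lambda_0\otimes_{\kappa(a)}\kappa(Z)$ is stably isomorphic to $\kappa(W)$ over $\kappa(Z)(U)$.

The norm form is irreducible over $\kappa(U)$. It defines a valuation $v$ of $\Lambda_0/\kappa(U)$ with $v(a)=-1$, whose residue field is purely transcendental over $\lambda$. The residue of $\beta$ at $v$ is given by $P_1(U)^{\pm1}$, which is not a $p$-th power in $\lambda$ by Kummer theory. The extension $\Lambda/\Lambda_0$ is separable of degree $q$, so \eqref{ef} holds for it. Hence some extension of $v$ to $\Lambda$ has ramification index and residue degree prime to $p$. The residue of $\beta$ at this extension is nonzero.
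\end{proof}

\begin{proof}[Proof of Theorem \ref{products}] We have $h(X)=\un\otimes\dots\otimes\un=\un$, and $X$ has a parametrisation of degree $n$. By Proposition \ref{index} and Lemma \ref{IR} a), it is enough to show that $n$ divides the index of $\sum\beta_j$ over $\kappa(W_1\times\dots\times W_r)$, for every algebraically closed extension $\kappa$ of $\kappa_0$.

We argue by induction on $r$, the case $r=0$ being trivial. Recall Witt's index formula \cite[Th. 5.15]{JW}. Over a complete discretely valued field with uniformiser $\pi$, let $\gamma=\gamma_0+(\chi,\pi)$, where the Brauer class $\gamma_0$ and the character $\chi$ come from the residue field. Then the index of $\gamma$ is the order of $\chi$ times the index of $\gamma_0$ over the cyclic extension defined by $\chi$.

Let $W'=W_2\times\dots\times W_r$. Purely transcendental extensions preserve indices, so we may replace $\kappa(W_1)$ by the field $\Lambda$ of Lemma \ref{residue}. Let $\kappa'$ be the residue field of the valuation given there. This valuation extends to $\Lambda(W')$, with the same uniformiser and with residue field $\kappa'(W')$. Over the completion, we have
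\[\sum\beta_j=(\varepsilon+\beta_2+\dots+\beta_r)+(\chi,\pi),\]
where $\varepsilon$ and $\chi$ come from $\kappa'$. The character $\chi$ still has order $p_1$ over $\kappa'(W')$, because $W'$ is geometrically integral. Both $\varepsilon$ and $\chi$ vanish over an algebraic closure $\kappa''$ of $\kappa'$. By induction, $n/p_1$ divides the index of $\beta_2+\dots+\beta_r$ over $\kappa''(W')$. Witt's formula now shows that $n$ divides the index of $\sum\beta_j$ over the completion, hence over $\Lambda(W')$.
\end{proof}

\begin{rk} Theorem \ref{products} gives a variety of dimension $3r$ with $\Tor(X)=1$ and $\uni(X)=2^r$. For $n>2$, we do not know the smallest dimension of a variety with $\Tor(X)=1$ and $\uni(X)=n$.
\end{rk}

\subsection{Two consequences}
Let $p$ be a prime. A variety $X$ is \emph{$p$-retract rational} \cite{merk} if the hypothesis of Lemma \ref{IR} a) holds for some finite extension $L/k(X)$ of degree prime to $p$.

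\begin{cor}\label{pretract} Let $S$ be a finite set of primes. There is a smooth projective unirational $k$-variety which has a decomposition of the diagonal, and which is $p$-retract rational if and only if $p\notin S$.
\end{cor}

\begin{proof} We may assume that $S$ is nonempty. Take $X=X_{1,n}$, with $n$ the product of the primes in $S$. If $p\notin S$, a parametrisation of degree $n$ shows that $X$ is $p$-retract rational. If $p\in S$, then $p$ divides $I_R(X)$, and Lemma \ref{IR} a) shows that it is not.
\end{proof}

Finally, even the whole birational motive gives no upper bound for the degrees of parametrisations.

\begin{cor} Let $Y$ be a smooth projective unirational variety, and let $n\ge2$. There is a smooth projective unirational variety $Y'$ with $h(Y')\simeq h(Y)$, all of whose parametrisations have degree divisible by $n$.
\end{cor}

\begin{proof} Take $Y'=X_{1,n}\times Y$, and apply Theorem \ref{main} and Lemma \ref{IR}.
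\end{proof}

\end{document}
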